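# Polarized Dipole Amplitudes and Their Moments from a Relativistic Three-Quark Proton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-$x$ evolution of helicity and orbital angular momentum requires initial conditions at moderate $x$. Dumitru, Mäntysaari and Tawabutr [1] calculated four of them in a valence quark model without orbital motion, leaving the constant terms to be fitted. We calculate all the amplitudes of the present evolution equations to order $\alpha_s^2$, at every impact parameter and for an arbitrary three-quark wave function. The results, Eqs. (14) and (18), contain no fitted constants. Even for the wave function of Ref. [1], eight of the sixteen logarithmic coefficients now in use change, and the new values agree with the polarized Born cross sections. Orbital motion produces an infrared logarithm in $G_2$ and a nonzero initial condition for the $F^{+-}$ moment amplitude, which has so far been set to zero. We also include the Melosh rotation, which can reverse the sign of the leading logarithms.

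## I. Introduction

The proton spin is the sum of the helicities and orbital angular momenta (OAM) of its quarks and gluons [2],

$$\tfrac12=\int_0^1 dx\left[\tfrac12\Delta\Sigma+\Delta G+L_q+L_G\right].\tag{1}$$

The small-$x$ part of this integral is not measured. It can be predicted from the double-logarithmic evolution of polarized dipole amplitudes [3–6]. The OAM distributions follow from the first impact-parameter moments of the same amplitudes [7], whose evolution at large $N_c$ and $N_f$ was recently completed [8,9].

The predictions are limited by the initial conditions. The global analysis of Ref. [10] needed 24 parameters for the helicity sector alone. Dumitru, Mäntysaari and Tawabutr [1] derived the logarithmic terms from a valence quark model. Their result fixed 16 of these parameters in the fit of Ref. [11], which lists the Melosh rotation and the amplitude $\widetilde Q$ of Ref. [6] as open problems. To our knowledge, the moment amplitudes have not been calculated for a bound state, although their initial values control the OAM in the kinematics of the Electron-Ion Collider [9,12].

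In this work we calculate all of these initial conditions. We use unitarity to reduce the time-ordered Wilson line correlators to products of tree amplitudes. This settles the operator ordering in the quark-exchange terms and gives the terms independent of the dipole size. We also keep the convection current and the retardation of the gluon field, both of which are needed once the quarks orbit.

Several ingredients have appeared before. Born cross sections were used as initial conditions for a single-parton target in Ref. [3]. The sub-eikonal field of a polarized color source was studied in Refs. [13,14]. One-body and two-body color currents enter the quark model calculations of the gluon spin in Refs. [15,16]. The effect of the Melosh rotation on quark helicity and OAM is known from Refs. [17–19].

We use $v^\pm=(v^0\pm v^3)/\sqrt2$, bold transverse vectors, and $\mathbf a\times\mathbf b=\epsilon^{ij}a^ib^j$. The proton has large momentum $P^+$. Section II defines the amplitudes. Section III states the model and the results and compares them with earlier work. We conclude in Section IV. The derivations are in the appendices.

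## II. Polarized Scattering at High Energy

### A. Polarized Wilson lines

With $D^\mu=\partial^\mu-igA^\mu$, the eikonal line is $V_{\mathbf y}[a,b]=\mathcal P\exp\big(ig\int_b^a dx^-A^+\big)$, and $U$ is its adjoint counterpart. Let $s$ be the squared energy of the polarized line and the proton, called $zs$ in Ref. [1]. The gluonic polarized lines are [4,8]

$$\big\{V^{G[1]},V^{iG[2]},V^{G[3]}\big\}=\frac{igP^+}{s}\int dx^-\,V[\infty,x^-]\,\big\{F^{12},\,x^-F^{+i},\,F^{+-}\big\}\,V[x^-,-\infty].\tag{2}$$

The second entry follows from the usual $D^i-\overleftarrow D^i$ form by partial integration with symmetric limits. The quark-exchange line is

$$V^{q[1]}=\frac{g^2P^+}{2s}\int\limits_{x_1^-<x_2^-}\!\!dx_1^-dx_2^-\,V[\infty,x_2^-]\,t^b\psi^f_\beta(x_2^-)\,U^{ba}[x_2^-,x_1^-]\,(\gamma^+\gamma_5)_{\alpha\beta}\,\bar\psi^f_\alpha(x_1^-)\,t^a\,V[x_1^-,-\infty].\tag{3}$$

The line $W^{q[1]}$ is obtained by replacing the color factors $t^b\,U^{ba}\,t^a$ with $-1/4$ and summing over flavors [6,8].

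### B. Amplitudes and moments

Place the polarized line $X$ at $\mathbf y$ and the unpolarized line at $\mathbf x$, with $\mathbf r=\mathbf y-\mathbf x$. Define

$$[X]_\pm=\frac{s}{2N_c}\,\mathrm{Re}\big\langle \mathrm T\,\mathrm{tr}[V_{\mathbf x}X_{\mathbf y}^\dagger]\pm \mathrm T\,\mathrm{tr}[X_{\mathbf y}V_{\mathbf x}^\dagger]\big\rangle ,\tag{4}$$

where $\langle\cdots\rangle$ is half the difference of the expectation values for the two proton helicities. The dipole amplitudes are

$$\begin{gathered}Q_f=[V^{G[1]}+V^{q[1]}]_+,\qquad Q_f^{\rm NS}=[V^{G[1]}+V^{q[1]}]_-,\qquad \widetilde G=[V^{G[1]}+W^{q[1]}]_+,\\ G^i=[V^{iG[2]}]_+,\qquad G^{[3]}=[V^{G[3]}]_+ .\end{gathered}\tag{5}$$

The evolution also involves two soft-quark correlators [6,8]. With $\Psi=\int dx^-\psi^f$,

$$\{\widetilde Q_f,\widetilde L_f\}=\frac{g^2P^+}{8}\big\langle\bar\Psi(\mathbf x)\{\gamma^+\gamma_5,\gamma^+\}\Psi(\mathbf y)\big\rangle+\text{antiquark term}.\tag{6}$$

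Wilson line staples are understood, and each term is the limit $x\to0^+$ of the corresponding parton distribution. In $\widetilde Q_f^{\rm NS}$ the antiquark term is subtracted.

Integration over $\mathbf y$ at fixed $\mathbf r$ gives $Q_f(r)$, $Q_f^{\rm NS}(r)$, $\widetilde G(r)$ and $\widetilde Q_f(r)$. The remaining amplitudes are defined by

$$\begin{aligned}
&\textstyle\int d^2y\,G^i=\epsilon^{ij}r^jG_2, &&\textstyle\int d^2y\,y^l\{Q_f,\widetilde G\}=r^l\{I_{3f},\widetilde I_3\},\\
&\textstyle\int d^2y\,y^lG^i=\epsilon^{li}r^2I_4+\epsilon^{lj}r^jr^iI_5, &&\textstyle\int d^2y\,y^l\{G^{[3]},\widetilde L_f\}=\epsilon^{lj}r^j\{I_E,\,i\widetilde I_f\}.
\end{aligned}\tag{7}$$

The moments are understood as derivatives with respect to the momentum transfer at zero.

### C. Small-$x$ evolution

In the double-logarithmic approximation, at $r=1/Q$ and $s=Q^2/x$ [8],

$$\Delta\Sigma=\sum_f\frac{\widetilde Q_f}{\alpha_s\pi^2},\qquad \Delta G=\frac{2N_cG_2}{\alpha_s\pi^2},\qquad L_q=\sum_f\frac{2\widetilde I_f}{\alpha_s\pi^2},\qquad L_G=-\frac{2N_c(2I_4+3I_5)}{\alpha_s\pi^2}.\tag{8}$$

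Manley [9] showed that the moments split into a Wandzura–Wilczek (WW) part,

$$(I_3,\widetilde I_3,I_4,I_5,\widetilde I,I_E)^{\rm WW}=\big(-G_2,\,-G_2,\,-\tfrac12G_2,\,G_2,\,-\tfrac12\widetilde Q,\,G_2\big),\tag{9}$$

and a genuine twist-3 remainder that evolves independently. We use Eqs. (8) and (9) only to check and interpret our results.

## III. Initial Conditions from a Three-Quark Wave Function

### A. The proton model

We make three assumptions, which are also those of Ref. [1].

1. The proton is a color-singlet state of three quarks, so $N_c=3$.
2. The quarks have pointlike couplings and mass $M$, and they move freely during the collision. Exchange currents of the binding force are neglected.
3. Radiation from the projectile belongs to the evolution.

We do not assume that the wave function $\psi(x_n,\mathbf k_n,\sigma_n,f_n)$ factorizes into spin and momentum parts. It can be any smooth function with definite $J_z$ and the usual reflection symmetry that decreases rapidly at large $k_n$ and as $x_n\to0$. Here $\sigma_n=\pm1$ is twice the quark helicity.

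The transverse positions $\mathbf b_n$ are conjugate to the $\mathbf k_n$ and are measured from the center of momentum, $\sum_nx_n\mathbf b_n=0$. On the Fourier transform of $\psi$,

$$\mathbf k_n=-i\frac{\partial}{\partial\mathbf b_n},\qquad \zeta_n\equiv P^+x_n^-=-i\Big(\frac{\partial}{\partial x_n}-\sum_mx_m\frac{\partial}{\partial x_m}\Big).\tag{10}$$

Products of noncommuting operators are always symmetrized. In a color singlet $t_n^at_m^a=C_Fc_{nm}$, with $c_{nn}=1$ and $c_{nm}=-1/2$ for $n\ne m$.

The logarithms will be governed by

$$\Sigma_f=\sum_n\Big\langle\frac{\sigma_n\delta_{f_nf}}{x_n}\Big\rangle,\qquad L=\sum_n\Big\langle\frac{\mathbf b_n\times\mathbf k_n}{x_n}\Big\rangle,\qquad \Omega=\sum_{n,m}c_{nm}\Big\langle\frac{\mathbf b_m\times\mathbf k_n}{x_n}\Big\rangle,\tag{11}$$

and $\Sigma=\sum_f\Sigma_f$. The first two are the $1/x$ moments of the valence helicity and OAM distributions. The third correlates the color dipole moment of the proton with its color current.

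As in Refs. [1,11], exchanged transverse momenta are restricted to $p^2<s$. The eikonal gluon also carries an infrared cutoff $\Lambda$, so that its potential is

$$\phi(\mathbf y)=\int_{\Lambda^2<p^2<s}\frac{d^2p}{(2\pi)^2}\,\frac{e^{i\mathbf p\cdot\mathbf y}}{p^2}.$$

### B. Amplitudes at moderate $x$

Let $\kappa=\pi\alpha_s^2C_F/N_c=4\pi\alpha_s^2/9$ and $\hat{\mathbf p}=\mathbf p/p$. Each valence quark provides the sub-eikonal sources

$$\begin{aligned}
\mu_n&=\frac1{x_n}\Big[\sigma_n+\frac{2i\,\mathbf p\times\mathbf k_n}{p^2}\Big],\qquad \mu_n^E=-\frac{2i\,\mathbf p\cdot\mathbf k_n}{x_np^2},\qquad \nu_{nf}=\frac{\sigma_n\delta_{f_nf}}{x_n},\\
\mu_n^i&=\frac{i\sigma_n\epsilon^{ij}p^j+2k_n^i-4\hat p^i\,\hat{\mathbf p}\cdot\mathbf k_n}{x_np^2}-\frac{2i\zeta_np^i}{p^2}.
\end{aligned}\tag{12}$$

For any of them, define

$$\mathcal D[\mu]=4\pi\kappa\sum_{n,m}c_{nm}\Big\langle\big[\phi(\mathbf y-\mathbf b_m)-\phi(\mathbf x-\mathbf b_m)\big]\int\!\frac{d^2p}{(2\pi)^2}\,e^{i\mathbf p\cdot(\mathbf y-\mathbf b_n)}\mu_n(\mathbf p)\Big\rangle.\tag{13}$$

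We show in Appendix A that, to order $\alpha_s^2$ and at every impact parameter,

$$\boxed{\begin{aligned}
Q_f&=\mathcal D\Big[\mu-\frac{\nu_f}{N_c}\Big]-\frac{C_F}{N_c}\widetilde Q_f(\mathbf y,\mathbf y), &\qquad Q_f^{\rm NS}&=-\frac{C_F}{N_c}\widetilde Q_f(\mathbf y,\mathbf y),\\
\widetilde G&=\mathcal D\Big[\mu-\frac12\sum_f\nu_f\Big]+\frac1{4N_c}\sum_f\widetilde Q_f(\mathbf y,\mathbf y), & G^i&=\mathcal D[\mu^i],\qquad G^{[3]}=\mathcal D[\mu^E].
\end{aligned}}\tag{14}$$

The soft-quark correlators satisfy $\widetilde Q^{\rm NS}_f=\widetilde Q_f$ and

$$\{\widetilde Q_f,\widetilde L_f\}(\mathbf x,\mathbf y)=2\pi N_c\kappa\sum_n\Big\langle\frac{\delta_{f_nf}}{x_n}\sum_{h=\pm1}\{h,1\}\,w_h^*(\mathbf x-\mathbf b_n)\,w_h(\mathbf y-\mathbf b_n)\Big\rangle .\tag{15}$$

Here $w_h$ is the Fourier transform, with measure $d^2p/(2\pi)^2$, of $a_h/(p^2+M^2)$. The numerators are $a_{\sigma_n}=p^1-i\sigma_np^2$, written in terms of the components of $\mathbf p$, and $a_{-\sigma_n}=M$.

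The integrals over impact parameter involve the wave function overlaps

$$\{\mathcal F[\mu],\mathcal F^l[\mu]\}=\sum_{n,m}c_{nm}\Big\langle e^{i\mathbf p\cdot(\mathbf b_m-\mathbf b_n)}\Big\{1,\;b_n^l+i\frac{\partial}{\partial p^l}\Big\}\mu_n(\mathbf p)\Big\rangle.\tag{16}$$

Rotation and reflection symmetry reduce them to scalar functions of $p$:

$$\begin{gathered}\mathcal F[\mu]=F,\qquad \mathcal F[\nu_f]=F_f,\qquad \mathcal F^l[\mu]=\frac{ip^l}{p^2}H,\qquad \mathcal F^l[\nu_f]=\frac{ip^l}{p^2}H_f,\\ \mathcal F^l[\mu^E]=\frac{i\epsilon^{lj}p^j}{p^2}H_E,\qquad \mathcal F^l[\mu^i]=\frac{\epsilon^{li}H_4+\epsilon^{lj}\hat p^j\hat p^iH_5}{p^2}.\end{gathered}\tag{17}$$

Write $\int_p=\int_{\Lambda^2}^{s}dp^2/p^2$, $J_k=J_k(pr)$ and $T=\ln(s/M^2)-2$. For $s\gg1/r^2$ and $s\gg M^2$, Appendix B gives

$$\boxed{\begin{aligned}
Q_f&=\kappa\int_p(1-J_0)\big(F-\tfrac13F_f\big)-\tfrac23\kappa\,\Sigma_fT,\qquad Q_f^{\rm NS}=-\tfrac23\kappa\,\Sigma_fT,\\
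\widetilde G&=\kappa\int_p(1-J_0)\big(F-\tfrac12{\textstyle\sum_f}F_f\big)+\tfrac18\kappa\,\Sigma\,T,\\
\{G_2,I_{3f},\widetilde I_3,I_E\}&=\kappa\int_p\frac{J_1}{pr}\,\big\{F,\;H-\tfrac13H_f,\;H-\tfrac12{\textstyle\sum_f}H_f,\;H_E\big\},\\
I_4&=\kappa\int_p\frac{(1-J_0)H_4+\big(\frac12-\frac{J_1}{pr}\big)H_5}{p^2r^2},\qquad I_5=\kappa\int_p\frac{J_2H_5}{p^2r^2},\\
\widetilde Q_f&=3\kappa\,\Sigma_f\,[K_0(Mr)-MrK_1(Mr)],\qquad \widetilde I_f=-\tfrac32\kappa\,\Sigma_fK_0(Mr).
\end{aligned}}\tag{18}$$

Equations (14) and (18) are our main results. They depend only on $\alpha_s$, $M$, the wave function and the two cutoffs. The limits of the form factors are given in Table I.

**Table I.** Limits of the form factors.

| | $F$ | $F_f$ | $H$ | $H_f$ | $H_E$ | $H_4$ | $H_5$ |
|---|---|---|---|---|---|---|---|
| $p\to\infty$ | $\Sigma$ | $\Sigma_f$ | $L$ | $0$ | $-L$ | $L-\Sigma$ | $2(\Sigma-L)$ |
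| $p\to0$ | $-\Omega$ | $0$ | $\Omega$ | $0$ | $-\Omega$ | $2\Omega$ | $-4\Omega$ |

The amplitudes $Q_f$, $Q_f^{\rm NS}$ and $\widetilde G$ are finite as $\Lambda\to0$. For dipoles much smaller than the proton size $r_0$, and with $b_0=2e^{-\gamma_E}$,

$$\begin{aligned}
Q_f&=\kappa\Big[\big(\Sigma-\tfrac13\Sigma_f\big)\ln\frac{sr^2}{b_0^2}-\tfrac23\Sigma_fT\Big],\qquad \widetilde G=\kappa\,\Sigma\Big[\tfrac12\ln\frac{sr^2}{b_0^2}+\tfrac18T\Big],\\
G_2&=\frac\kappa2\Big[\Sigma\Big(\ln\frac{b_0^2}{r^2\Lambda^2}+1\Big)+\int_p(F-\Sigma)\Big].
\end{aligned}\tag{19}$$

The omitted terms vanish as $r/r_0\to0$. Thus the constants of the type-1 amplitudes, which were fitted in Ref. [11], depend on the wave function only through $\Sigma_f$. They refer to the cutoff $p^2<s$; another choice rescales $s$ in the logarithms.

With $\ell=\ln(r_0^2/r^2)$ and $\ell_\Lambda=\ln(1/r_0^2\Lambda^2)$, the logarithmic terms of the other gluonic amplitudes are

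$$\begin{gathered}G_2\simeq\frac\kappa2(\Sigma\ell-\Omega\ell_\Lambda),\qquad I_{3f}\simeq\widetilde I_3\simeq-I_E\simeq\frac\kappa2(L\ell+\Omega\ell_\Lambda),\\ I_5\simeq-2I_4\simeq\frac\kappa4\big[(\Sigma-L)\ell-2\Omega\ell_\Lambda\big].\end{gathered}\tag{20}$$

Three consequences follow.

*Color neutrality does not make $G_2$ infrared finite.* The eikonal field of a singlet vanishes linearly as $p\to0$. However, the convection term in Eq. (12) grows like $1/p$, and the product leaves $F(0)=-\Omega$. The finiteness found in Ref. [1] holds only when $\Omega=0$.

*The initial value of $I_E$ is not zero.* References [8,12] set it to zero, on the ground that the classical $F^{+-}$ field enters beyond sub-eikonal order. By Eq. (12), $\mu^E$ is of the same order as $\mu$. Its contribution vanishes when the motion of the quarks is independent of the proton helicity, but not in general.

*The genuine twist-3 initial conditions are infrared finite.* The $\ell_\Lambda$ terms in Eq. (20) have exactly the ratios of Eq. (9). After the WW parts are subtracted, one coefficient controls all five remainders:

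$$(I_{3f},\widetilde I_3,I_4,I_5,I_E)^{\rm gen}\simeq\frac\kappa2\,(L+\Sigma)\,\ell\;\big(1,\,1,\,\tfrac14,\,-\tfrac12,\,-1\big).\tag{21}$$

The logarithm cancels in $\widetilde I_f^{\rm gen}=\widetilde I_f+\frac12\widetilde Q_f=-\frac32\kappa\Sigma_fMrK_1(Mr)$.

### C. The Melosh rotation

Let $\chi$ be the SU(6) spin-flavor state, with $\Delta q^0_u=4/3$ and $\Delta q^0_d=-1/3$. Let $\Phi$ be real and symmetric, and let it depend on the transverse momenta only through $M_0^2=\sum_n(k_n^2+M^2)/x_n$. The rotated wave function is [17]

$$\psi=\Phi\,R_1R_2R_3\,\chi,\qquad R_n=\frac{M+x_nM_0-i\vec\sigma_n\cdot(\hat z\times\vec k_n)}{\sqrt{(M+x_nM_0)^2+k_n^2}}.\tag{22}$$

Set $\eta=k^2/[(M+xM_0)^2+k^2]$ for any one quark, and denote the average with $|\Phi|^2$ by $\langle\cdots\rangle_\Phi$. In Appendix C we find

$$\Sigma_f=\Delta q_f^0\Big\langle\frac{1-2\eta}{x}\Big\rangle_\Phi,\qquad L=\Big\langle\eta\Big(\frac{1-x}{x}+\frac{2x}{1-x}\Big)\Big\rangle_\Phi,\qquad \Omega=\Big\langle\frac{\eta}{x(1-x)}\Big\rangle_\Phi .\tag{23}$$

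Both $L$ and $\Omega$ are strictly positive. The infrared logarithm of $G_2$ and the nonzero $I_E$ are therefore present for every wave function of this type.

The rotation need not be a small correction. For $\Phi\propto e^{-M_0^2/2\beta^2}$, the form used in Ref. [1], the limit $M/\beta\to0$ gives

$$\langle1/x\rangle_\Phi=5,\qquad \Sigma=-\frac{25}{18},\qquad L=\frac{63}{20},\qquad \Omega=\frac{35}{9}.\tag{24}$$

Without the rotation $\Sigma$ would be $+5$. The weight $1/x$ favors quarks that move backward in the rest frame, and the rotation reverses their helicity.

### D. Comparison with earlier initial conditions

References [1,10,11] write each helicity amplitude as $a\ln(s/\Lambda^2)+b\ln(1/r^2\Lambda^2)+c$. For the unrotated wave function of Ref. [1], $L=\Omega=0$ and $\Sigma_f=\Delta q_f^0\,\overline{x^{-1}}$, where $\overline{x^{-1}}=3.64$. Our $G_2$ then coincides with theirs. The other amplitudes do not, as Table II shows.

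**Table II.** Coefficients in units of $\kappa\,\overline{x^{-1}}$, without the Melosh rotation.

| | Refs. [1,11] | This work |
|---|---|---|
| $a_u,\ a_d,\ a_s$ | $1/9,\ 11/9,\ 1$ | $-1/3,\ 4/3,\ 1$ |
| $b_u,\ b_d,\ b_s$ | $-11/9,\ -17/18,\ -1$ | $-5/9,\ -10/9,\ -1$ |
| $a_u^{\rm NS},\ a_d^{\rm NS},\ a_s^{\rm NS}$ | $-8/9,\ 2/9,\ 0$ | $-8/9,\ 2/9,\ 0$ |
| $b_u^{\rm NS},\ b_d^{\rm NS},\ b_s^{\rm NS}$ | $-2/9,\ 1/18,\ 0$ | $0,\ 0,\ 0$ |
| $\tilde a,\ \tilde b$ | $23/8,\ -11/4$ | $5/8,\ -1/2$ |
| $a_2,\ b_2$ | $0,\ 1/2$ | $0,\ 1/2$ |

Four points account for all of the differences.

1. Reference [1] drops the quark-exchange trace with a polarized quark as disconnected. That trace contains the $u$-channel exchange with an identical valence quark. Including it doubles the $\nu_f$ term in $Q_f$ and $\widetilde G$ and cancels it in $Q_f^{\rm NS}$.
2. With $D=\partial-igA$, the Poisson equation is $\nabla^2A^+=J^+$. Reference [1] uses the opposite sign. This does not affect two-gluon exchange, but it reverses the $\nu_f$ term.
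3. The $\nu_f$ term in which the eikonal gluon joins the polarized line to the struck quark is absent from Ref. [1]. It is needed for the eikonal gluon to decouple from a dipole of zero size.
4. In $\widetilde G$, Ref. [1] also sums the gluon-exchange term over flavors, and it uses a sign of $W^{q[1]}$ that was corrected in Ref. [6]. The evolution equations require the definition (5).

The new coefficients can be checked independently. The logarithm of $s$ comes from scattering on a single quark, with $\hat s=x_ns$. By the optical theorem, each trace in Eq. (4), multiplied by $s/N_c$, contributes $s\Delta\hat\sigma/2$, where $\Delta\hat\sigma=(\hat\sigma_{++}-\hat\sigma_{+-})/2$. The Born cross sections $d\Delta\hat\sigma/dt=\pi\alpha_s^2\mathcal A/\hat s^2$ are known [20] and are listed in Table III.

**Table III.** Polarized Born cross sections.

| Process | $\mathcal A$ | Coefficient of $\hat s/(-t)$ as $t\to0$ |
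|---|---|---|
| $qq'$, $\bar qq'$ | $\frac49\frac{\hat s^2-u^2}{t^2}$ | $\frac89$ |
| $qq$ | $\frac49\big(\frac{\hat s^2-u^2}{t^2}+\frac{\hat s^2-t^2}{u^2}\big)-\frac8{27}\frac{\hat s^2}{tu}$ | $\frac89\big(1-\frac13\big)$ |
| $\bar qq\to\bar qq$ | $\frac49\big(\frac{\hat s^2-u^2}{t^2}-\frac{t^2+u^2}{\hat s^2}\big)+\frac8{27}\frac{u^2}{\hat st}$ | $\frac89\big(1-\frac13\big)$ |
| $\bar qq\to gg$ | $-\frac{32}{27}\frac{t^2+u^2}{tu}+\frac83\frac{t^2+u^2}{\hat s^2}$ | $\frac89\big(-\frac43\big)$ |

The factor $8/9$ corresponds to $\kappa$. Averaging over quark and antiquark projectiles gives $a_f=\kappa(\Sigma-\frac13\Sigma_f-\frac23\Sigma_f)$, in agreement with Eq. (19). The equality of the two middle rows confirms that the $\nu_f$ term cancels in $Q_f^{\rm NS}$.

For a gluon projectile, $\mathcal A=(\hat s^2-u^2)\big[1/t^2-C_F/(N_c\hat su)\big]$. The forward and backward poles have coefficients $2$ and $C_F/N_c$. At large $N_c$ the adjoint amplitude is $4\widetilde G$ [6] and $\kappa=\pi\alpha_s^2/2$. This gives $\tilde a=\kappa\Sigma(\frac12+\frac18)$, again as in Eq. (19).

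There are two checks of the moments. First, Eqs. (8), (18) and (20) give

$$\frac{d}{d\ln Q^2}\big(\Delta\Sigma,\ \Delta G,\ L_q,\ L_G\big)=\frac{\alpha_sC_F}{2\pi}\big(\Sigma,\ 2\Sigma,\ -\Sigma,\ 2L-2\Sigma\big).\tag{25}$$

These are the $z\to0$ limits of the one-loop kernels [21]. The helicity kernels are $C_F(1+z^2)/(1-z)$ and $C_F(2-z)$. Quark helicity feeds $L_q$ and $L_G$ through $-C_F(1-z^2)$ and $-C_F(1-z)(2-z)$, and quark OAM feeds $L_G$ through $C_F[1+(1-z)^2]$. The term $2L$ would have the wrong sign without the retardation term in $\mu^i$.

Second, for $L=-\Sigma$, which is the WW relation of the quark distributions at small $x$, all the logarithms in Eqs. (18) and (20) obey Eq. (9). That equation was derived independently from the evolution kernels. The agreement requires the nonzero $I_E$.

## IV. Conclusion and Outlook

We have calculated the order-$\alpha_s^2$ initial conditions for the small-$x$ evolution of helicity and OAM, for an arbitrary three-quark proton. Equation (18) determines all 24 parameters of the earlier helicity analyses, corrects eight of the values used in Ref. [11], and supplies $\widetilde Q$ and the six moment amplitudes. The logarithms depend on the wave function only through $\Sigma_f$, $L$ and $\Omega$.

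The results hold within the assumptions of Section III A. Exchange currents could modify the orbital terms, and the model does not determine the scale $\Lambda$ that cuts off the logarithm proportional to $\Omega$. We have not evaluated the Melosh-rotated overlaps numerically at finite $M/\beta$, and we have not compared with data. The fit of Ref. [11] should be repeated with the coefficients of Table II before its predictions are attributed to the valence quark model.

## Appendix A: Calculation of the Matrix Elements

### 1. Reduction to tree amplitudes

Let $S$ be the time-ordered evolution operator of the dipole in the fields of the target. Each insertion $\mathcal O$ in Eq. (2) arises from adding the Hermitian term $-\sigma gP^+\mathcal O/s$ to the generator of $S$. For $F^{12}$, $\sigma$ is twice the projectile spin along $+z$. For the other two insertions it is a bookkeeping parameter.

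The line (3) is the $\sigma$-odd part of the second iteration of another Hermitian vertex. This vertex is linear in the quark field, is of order $s^{-1/2}$, and converts the projectile quark into a gluon [5,6]. For $W^{q[1]}$, replace that gluon by a color-neutral vector particle and multiply by $-1/4$ at the end.

Each trace in Eq. (4), divided by $N_c$, is therefore the coefficient of $\sigma$ in an elastic matrix element of a unitary operator. For the dipole-proton state $\Xi$,

$$\mathrm{Re}\,\langle\Xi|S|\Xi\rangle=1-\tfrac12\,\|(S-1)\Xi\|^2.\tag{A1}$$

At order $g$, the operator $S-1$ creates or absorbs a free parton with zero plus momentum. Creation is radiation from the projectile, which is excluded by assumption 3. Absorption vanishes because $\psi$ vanishes at $x_n=0$. The order $g^4$ of Eq. (A1) thus needs only the order $g^2$ of $S$.

At that order there are three processes:

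- a gluon is exchanged with a valence quark;
- both quark fields in Eq. (3) act on one valence quark, giving a contact interaction;
- a soft quark is exchanged, which turns a valence quark and the projectile antiquark into gluons.

Terms with two free gluon fields need a gluon in the initial proton. Terms with one free gluon field and one quark field have no eikonal coupling if we choose polarization vectors with $\epsilon^+=0$. Amplitudes of order $1/s$ that change helicity or flavor do not interfere with the eikonal amplitude. Hence the relevant terms are

$$(S-1)\Xi=i(\chi_0+\sigma\chi_1)\Xi+\tau\,\Xi,$$

where $\chi_0=O(1)$ and $\chi_1=O(1/s)$ are Hermitian, and $\tau=O(s^{-1/2})$ leads to an orthogonal final state. The coefficient of $\sigma$ in Eq. (A1) is

$$-\tfrac12\langle\{\chi_0,\chi_1\}\rangle-\tfrac12\langle\tau^\dagger\tau\rangle_{\sigma\text{-odd}}.\tag{A2}$$

### 2. Gluon exchange

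The coupling $g\bar\psi\gamma^\mu A_\mu\psi$ gives $\Box A^{\mu a}=-g\bar\psi\gamma^\mu t^a\psi$ in Lorenz gauge. Suppose quark $n$ goes from $k$ to $k'=k-q$, and let $\mathbf p$ be the transverse part of $q$. Apart from the phase $e^{iq^+x_n^--i\mathbf p\cdot\mathbf b_n}$, its field is

$$A^{\mu a}(q)=\frac{g\,t_n^a\,j^\mu}{2q^+q^--p^2},\qquad j^\mu=\frac{\bar u(k')\gamma^\mu u(k)}{2\sqrt{k^+k'^+}}.\tag{A3}$$

The spinor matrix elements [22] give $j^+=1$ for all $q^+$. At $q^+=0$ the helicity-flip term vanishes, and

$$j^i=v^i+\frac{i\sigma_n\epsilon^{ij}p^j}{2k^+},\qquad q^-=\mathbf v\cdot\mathbf p,\qquad \mathbf v=\frac{\mathbf k+\mathbf k'}{2k^+}.\tag{A4}$$

The average momentum in $\mathbf v$ is the origin of the symmetrized ordering.

Now use $F^{\mu\nu}=-i(q^\mu A^\nu-q^\nu A^\mu)$ and drop the common factor $gt_n^a$. At $q^+=0$,

$$F^{12}=\frac{i\,\mathbf p\times\mathbf j}{p^2},\qquad F^{+-}=-\frac{i\,\mathbf v\cdot\mathbf p}{p^2}.$$

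To first order in $q^+$,

$$F^{+i}=-\frac{ip^i}{p^2}+iq^+\,\frac{j^i-2\hat p^i\,\hat{\mathbf p}\cdot\mathbf v}{p^2}.\tag{A5}$$

The last term in the numerator is the retardation term. It comes from $2q^+q^-$ in Eq. (A3).

Integration over $x^-$ sets $q^+=0$, while the weight $x^-$ acts as $x_n^--i\,\partial/\partial q^+$. The integrals of $F^{12}$, $x^-F^{+i}$ and $F^{+-}$ are therefore $gt_n^a/(2P^+)$ times $\mu_n$, $\mu_n^i$ and $\mu_n^E$ of Eq. (12).

Let $\mu_n(\mathbf y)$ denote the Fourier integral in Eq. (13). For a singlet dipole whose polarized line is a quark with color generator $t^a$,

$$\chi_0=-g^2t^a\sum_mt_m^a\big[\phi(\mathbf y-\mathbf b_m)-\phi(\mathbf x-\mathbf b_m)\big],\qquad \chi_1=\frac{g^2}{2s}\,t^a\sum_nt_n^a\,\mu_n(\mathbf y).\tag{A6}$$

The dipole color average is $\delta^{ab}/2N_c$, and $g^4C_F/4N_c=4\pi\kappa$. It follows that

$$-\frac s2\,\langle\{\chi_0,\chi_1\}\rangle=\mathcal D[\mu].\tag{A7}$$

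For a polarized antiquark, both operators change sign and the projectile color matrices are transposed. The result is the same, so it enters $[\cdots]_+$ and cancels in $[\cdots]_-$.

### 3. The contact interaction

At order $g^2$, set the Wilson lines in Eq. (3) to one and normal order the quark fields. Between valence quark states, the longitudinal integrals give

$$\int_{x_1^-<x_2^-}dx_1^-dx_2^-\,e^{ik'^+x_1^--ik^+x_2^-}=-\frac{i}{k^+}\,2\pi\delta(k^+-k'^+).$$

The term proportional to $\delta(k^+)$ drops out because $\psi$ vanishes at the endpoint. With the minus sign from reordering the fermions,

$$V^{q[1]}=\frac{ig^2}{2s}\sum_n\nu_{nf}\,\delta^2(\mathbf y-\mathbf b_n)\,\mathcal C_n .\tag{A8}$$

For projectile colors $l\to k$ and target colors $i\to j$, the color factor is $(t^b)_{ki}(t^b)_{jl}$. For $W^{q[1]}$ it is $-\frac14\delta_{ki}\delta_{jl}$. The Fierz identity gives

$$\mathcal C_n=\frac{C_F}{N_c}-\frac{t^at_n^a}{N_c}\quad\text{for }V^{q[1]},\qquad \mathcal C_n=-\frac1{4N_c}-\frac{t^at_n^a}{2}\quad\text{for }W^{q[1]}.\tag{A9}$$

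The singlet terms do not interfere with $\chi_0$. Comparing with Eq. (A6), the octet terms replace $\mu$ by $\mu-\nu_f/N_c$ and by $\mu-\frac12\sum_f\nu_f$, respectively.

The antiquark line is the Hermitian conjugate of Eq. (A8), just as for gluon exchange. The two traces in Eq. (4) thus receive equal contact terms.

### 4. Soft quark exchange

The term $\tau^\dagger\tau$ is the cut between the two quark vertices in Eq. (3). Time ordering places the later field on the left, and the real part of the ordered integral is half of the unordered one. For the polarized antiquark this gives

$$-\frac s2\langle\tau^\dagger\tau\rangle_{\sigma\text{-odd}}=-\frac{g^2P^+C_F}{4N_c}\big\langle\bar\Psi(\mathbf y)\gamma^+\gamma_5\Psi(\mathbf y)\big\rangle=-\frac{2C_F}{N_c}\widetilde Q_f(\mathbf y,\mathbf y).\tag{A10}$$

For the polarized quark, $\bar\Psi$ acts first. At this order that requires an antiquark or a gluon in the proton, so the term vanishes. The antiquark terms in Eq. (6) vanish for the same reason.

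Half of Eq. (A10) therefore enters each of $Q_f$ and $Q_f^{\rm NS}$. For $W^{q[1]}$, replace $C_F$ by $-1/4$ and sum over flavors. Together with Eqs. (A7) and (A9), this establishes Eq. (14).

It remains to evaluate $\Psi$. Its order $g^0$ term annihilates the state, so we need only the order $g$ term in the amplitude and in its conjugate. The staples do not contribute for $\epsilon^+=0$. When quark $n$ gives all of its plus momentum to a gluon, the Dirac equation yields

$$\gamma^+\Psi\;\to\;g\,t^a\,\frac{(M+\boldsymbol\gamma\cdot\mathbf p)\,\boldsymbol\gamma\cdot\boldsymbol\epsilon^*}{p^2+M^2}\,\gamma^+u(k_n)\;e^{i\mathbf p\cdot(\mathbf y-\mathbf b_n)}.\tag{A11}$$

The matrix $\boldsymbol\gamma\cdot\boldsymbol\epsilon^*$ vanishes unless the gluon helicity equals $\sigma_n$. In that case it flips the quark helicity, with modulus $\sqrt2$. The term $M$ keeps the flipped helicity. The term $\boldsymbol\gamma\cdot\mathbf p$ restores the original one and carries orbital angular momentum $-\sigma_n$. These are the numerators $a_h$.

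The final gluon records the position and helicity of its parent, so only one-body terms survive. Its longitudinal phase space gives

$$P^+\int\frac{dl^+}{4\pi l^+}\,2\pi\delta(l^+-x_nP^+)=\frac1{2x_n}.$$

The overall factor in Eq. (6) is then $g^4C_F/8=2\pi N_c\kappa$, which gives Eq. (15).

## Appendix B: Integration over the Impact Parameter

Fourier transforming Eq. (13) gives

$$\int d^2y\,\{1,y^l\}\,\mathcal D[\mu]=\kappa\int\frac{d^2p}{\pi p^2}\,\big(1-e^{i\mathbf p\cdot\mathbf r}\big)\,\{\mathcal F[\mu],\mathcal F^l[\mu]\}.\tag{B1}$$

The angular averages of $1$, $i\hat p^l$ and $\hat p^i\hat p^j$, each multiplied by $1-e^{i\mathbf p\cdot\mathbf r}$, are

$$1-J_0,\qquad \hat r^lJ_1,\qquad \delta^{ij}\Big(\frac12-\frac{J_1}{pr}\Big)+\hat r^i\hat r^jJ_2 .$$

Equation (12) also implies $i\epsilon^{ij}p^i\mu_n^j=\mu_n$. The transverse part of $\mathcal F[\mu^i]$ is therefore $i\epsilon^{ij}p^jF/p^2$. These relations give the Bessel integrals in Eq. (18).

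For the soft-quark terms, Eq. (15) gives

$$\begin{aligned}
\int d^2y\,\widetilde Q_f&=2\pi N_c\kappa\,\Sigma_f\int\frac{d^2p}{(2\pi)^2}\,e^{i\mathbf p\cdot\mathbf r}\,\frac{p^2-M^2}{(p^2+M^2)^2},\\
\int d^2y\,y^l\widetilde L_f&=-2\pi N_c\kappa\,\Sigma_f\int\frac{d^2p}{(2\pi)^2}\,e^{i\mathbf p\cdot\mathbf r}\,\frac{\epsilon^{lj}p^j}{(p^2+M^2)^2}.
\end{aligned}\tag{B2}$$

The second line comes from $i\,\partial/\partial p^l$ acting on the phase of $a_{\sigma_n}$. The transforms of $1/(p^2+M^2)$ and its square are $K_0(Mr)/2\pi$ and $rK_1(Mr)/4\pi M$, which gives the last line of Eq. (18).

At $r=0$, with $p^2<s$, the first line of Eq. (B2) equals $N_c\kappa\Sigma_fT/2$. The first moment of $\widetilde Q_f(\mathbf y,\mathbf y)$ vanishes by rotational symmetry. This completes Eq. (18).

*Large $p$.* The terms with $n\ne m$ in Eq. (16) are Fourier transforms of smooth densities and decrease rapidly. In the terms with $n=m$, the symmetries leave only $\Sigma_f$ and

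$$\sum_n\langle b_n^lk_n^j/x_n\rangle=\tfrac12\epsilon^{lj}L .$$

This gives $F\to\Sigma$, $F_f\to\Sigma_f$, $H\to L$, $H_f\to0$ and $H_E\to-L$. Using

$$\epsilon^{ij}\hat p^j\hat p^l=\epsilon^{lj}\hat p^j\hat p^i-\epsilon^{li},\tag{B3}$$

we also find $p^2\mathcal F^l[\mu^i]\to(L-\Sigma)(\epsilon^{li}-2\epsilon^{lj}\hat p^j\hat p^i)$.

*Small $p$.* Since $\sum_mc_{nm}=0$, the exponential in Eq. (16) can be replaced by $i\mathbf p\cdot\mathbf b_m$. Only the terms containing $\mathbf k_n$ are singular enough to survive, and

$$\sum_{n,m}c_{nm}\langle b_m^kk_n^j/x_n\rangle=\tfrac12\epsilon^{kj}\Omega .$$

Let $\varphi$ be the azimuth of $\mathbf p$. Then $F\to-\Omega$, and

$$\begin{aligned}
\mathcal F^l[\mu]&\to-i\Omega\,p^i\frac{\partial}{\partial p^l}\frac{p^i}{p^2}=\frac{i\Omega\,p^l}{p^2},\qquad \mathcal F^l[\mu^E]\to-\frac{i\Omega\,\epsilon^{lj}p^j}{p^2},\\
\mathcal F^l[\mu^i]&\to-\Omega\,\frac{\partial}{\partial\varphi}\frac{\delta^{il}-2\hat p^i\hat p^l}{p^2}=\frac{\Omega}{p^2}\big(2\epsilon^{li}-4\epsilon^{lj}\hat p^j\hat p^i\big).
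\end{aligned}\tag{B4}$$

This completes Table I.

To obtain Eq. (19), separate the constant one-body part of each form factor and use

$$\int_0^s\frac{dp^2}{p^2}(1-J_0)\to\ln\frac{sr^2}{b_0^2},\qquad \int_{\Lambda^2}^\infty\frac{dp^2}{p^2}\frac{2J_1}{pr}\to\ln\frac{b_0^2}{r^2\Lambda^2}+1 .$$

In the two-body part we may set $r=0$. It then drops out of the type-1 amplitudes because $1-J_0\to0$.

For Eq. (20), note that as $pr\to0$ the kernels $J_1/pr$, $(1-J_0)/p^2r^2$, $(\frac12-J_1/pr)/p^2r^2$ and $J_2/p^2r^2$ tend to $\frac12$, $\frac14$, $\frac1{16}$ and $\frac18$. The first row of Table I then multiplies $\ell$, and the second multiplies $\ell_\Lambda$.

## Appendix C: Melosh-Rotated Wave Functions

In the state $\chi$, the mean spin of each quark points along $z$ and equals $\langle\sigma_n^z\rangle=1/3$. We therefore need only the $\sigma^z$ components of the rotated operators. With $\varphi_n$ the azimuth of $\mathbf k_n$, Eq. (22) gives

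$$R_n^\dagger\sigma_n^zR_n\to(1-2\eta_n)\,\sigma_n^z,\qquad iR_n^\dagger\,dR_n\to-\eta_n\,\sigma_n^z\,d\varphi_n .\tag{C1}$$

The first relation gives $\Sigma_f$.

For the orbital terms, use $\mathbf b_n=i\big(\partial_{\mathbf k_n}-\sum_mx_m\partial_{\mathbf k_m}\big)$. The real function $\Phi$ does not contribute to the symmetrized products. By Eq. (C1), the operator $i\partial_{\mathbf k_m}\times\mathbf k_n$ can then be replaced by

$$B_{mn}=\frac{\eta_m}{3}\,\frac{\mathbf k_m\cdot\mathbf k_n}{k_m^2}.$$

For $n\ne m$, write $\mathbf k_n=-x_n\mathbf k_m/(1-x_m)+\mathbf l$, where $\mathbf l$ is the relative momentum of the two quarks other than $m$. The mass $M_0$ is even in $\mathbf l$, and hence so are $\Phi$ and $\eta_m$. The term linear in $\mathbf l$ averages to zero, leaving

$$B_{mm}=\frac{\eta_m}{3},\qquad B_{mn}\to-\frac{x_n}{1-x_m}\,\frac{\eta_m}{3}\quad(n\ne m).\tag{C2}$$

Inserting this into

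$$\Omega=\sum_{n,m}c_{nm}\Big\langle\frac{B_{mn}}{x_n}\Big\rangle_\Phi,\qquad L=\sum_n\Big\langle\frac{B_{nn}-\sum_mx_mB_{mn}}{x_n}\Big\rangle_\Phi$$

gives Eq. (23).

For $M=0$, set $\mathbf k_1=\sqrt{x_1(1-x_1)}\,\mathbf u$ and $\mathbf l=\sqrt{x_2x_3/(1-x_1)}\,\mathbf v$. Then $M_0^2=u^2+v^2$, and the Jacobian is $x_1x_2x_3$. For the Gaussian $\Phi$, the fraction $x=x_1$ has density $20x(1-x)^3$, and $t=u^2/M_0^2$ is uniform on $[0,1]$. Moreover,

$$\eta=\frac{(1-x)t}{x+(1-x)t},\qquad \int_0^1dt\,\eta=1+\frac{x\ln x}{1-x}.$$

The remaining integrals are elementary:

$$\Big\langle\frac1x\Big\rangle_\Phi=5,\qquad \langle\eta\rangle_\Phi=\frac{43}{90},\qquad \Big\langle\frac\eta x\Big\rangle_\Phi=\frac{115}{36},\qquad \Big\langle\frac{\eta}{1-x}\Big\rangle_\Phi=\frac{25}{36}.$$

The limit $M/\beta\to0$ commutes with these averages by dominated convergence. Substitution into Eq. (23) gives Eq. (24).
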